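# A short proof of Yuditskii's theorem on the $L^1$ extremal problem for entire functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuditskii solved the Korkin–Zolotarev problem for entire functions on a system of intervals of Widom type by means of de Branges' theory of canonical systems. We prove both of his main theorems by one direct argument, based on Hahn–Banach duality and the conformal map of the disc onto a strip. The argument gives the minimal deviation and an extremal function for every type, whether or not the Direct Cauchy Theorem holds.

## 1. Results

### The problem

Let $E=(-\infty,-1]\setminus\bigcup_j(a_j,b_j)$ be a system of nondegenerate intervals accumulating only at $-\infty$. Let $G$ be the Green function of $\Omega=\mathbb C\setminus E$. Throughout, $\Omega$ is of *Widom type*: $\sum_jG(c_j,0)<\infty$, where $c_j\in(a_j,b_j)$ are the critical points of $G(\cdot,0)$. The Martin function is $\mathcal M(w)=\lim_{y\to+\infty}G(w,y)/G(0,y)$.

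For $\ell\ge0$, let $\mathcal B_E(\ell)$ be the class of entire functions $F$ of bounded characteristic in $\Omega$ with $\limsup_{x\to+\infty}\log|F(x)|/\mathcal M(x)\le\ell$. The problem is to find
$$M(\ell)=\inf\Big\{\int_E|F(x)|\frac{dx}{|x|}:\ F\in\mathcal B_E(\ell),\ F(0)=1\Big\}.$$
Requiring the upper limit to be a limit, as in [Y2], changes nothing, because the limit exists for our extremal function.

### Notation

Let $z:\mathbb D\to\Omega$ be the universal covering with $z(0)=0$ and $z'(0)>0$. Realize its group $\Gamma$ in $SU(1,1)$. We identify functions on $\Omega$ with $\Gamma$-invariant ("single-valued") functions of $\zeta\in\mathbb D$. Primes denote derivatives in $\zeta$.

A function $f$ *has character* $\alpha\in\Gamma^*$ if $f\circ\gamma=\alpha(\gamma)f$ for all $\gamma\in\Gamma$. We write $N^+$ for the Smirnov class of $\mathbb D$ and $m$ for normalized Lebesgue measure on $\mathbb T$.

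- $B$ is the Blaschke product with $|B|=e^{-G(\cdot,0)}$ and $B'(0)>0$. Its character is $\mu$.
- For $x$ in a gap, $B_x$ is the Blaschke product with $|B_x|=e^{-G(\cdot,x)}$ and $B_x(0)>0$. If $x$ is an end of a gap, $B_x=1$.
- $\psi_\ell$ is the inner function with $|\psi_\ell|=e^{-\ell\mathcal M}$ and $\psi_\ell(0)=e^{-\ell}$. Its character is $\xi_\ell$.

For $\mathbf x=(x_j)$ with $x_j\in[a_j,b_j]$, put
$$I_{\mathbf x}=\prod_jB_{x_j},\qquad R_{\mathbf x}(z)=\frac1{\sqrt{1+z}}\prod_j\frac{1-z/x_j}{\sqrt{(1-z/a_j)(1-z/b_j)}},\qquad R_{\mathbf x}(0)=1.$$
The first product converges because $G(x_j,0)\le G(c_j,0)$.

Let $\partial\Omega$ consist of the two sides $E\pm i0$, oriented with $\Omega$ on the left. Put
$$d\sigma=\frac{|dx|}{2\pi|x|},\qquad\|f\|_p=\|f\|_{L^p(\partial\Omega,\sigma)},\qquad J(f)=\frac1{2\pi i}\oint_{\partial\Omega}f\,\frac{dz}z .$$
On $E\pm i0$ we have $dz/(2\pi iz)=\pm i\,d\sigma$, so $|J(f)|\le\|f\|_1$. The *Direct Cauchy Theorem* (DCT) is the property that $J(f)=f(0)$ for all single-valued $f\in N^+$ with $\|f\|_1<\infty$.

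Finally, let $\mathbb E\subset\mathbb T$ be a fundamental set for $\Gamma$. The Hilbert space $A_1^2(\alpha)$ consists of the $g\in N^+$ with
$$g|[\gamma]:=\frac{g\circ\gamma}{\gamma_{21}\zeta+\gamma_{22}}=\alpha(\gamma)g,\qquad\|g\|^2=\int_{\mathbb E}|g|^2dm<\infty.$$
Its reproducing kernel at the origin is $k^\alpha$.

### What was known

The main results of [Y2] are its Theorems 5.5 and 6.1. (Numbering and comparisons refer to the arXiv text.)

**Theorem A** (Yuditskii).

(i) *If DCT holds, then for all $\ell\ge0$*
$$M(2\ell)=\inf_{\nu^2=\mu}2\log\frac{k^\nu(0)+e^{-2\ell}k^{\nu\xi_\ell^{-1}}(0)}{k^\nu(0)-e^{-2\ell}k^{\nu\xi_\ell^{-1}}(0)}.$$

(ii) *DCT fails if and only if $M(0)<\infty$. In that case there is $\mathbf x$ such that $I=I_{\mathbf x}$ is single-valued,*
$$M(0)=2\log\frac{1+I(0)}{1-I(0)},$$
*and $R_{\mathbf x}\,(I^{-1}-I)/(I(0)^{-1}-I(0))$ is an extremal function.*

Theorem 6.1 of [Y2] is printed with open gaps. Its proof produces points of the closed gaps (formula (6.3) there), with an endpoint contributing no Blaschke factor. We have stated it in that form.

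The only proof I know is the one in [Y2]. It derives a functional equation for the extremal function, splits that function into two factors, and completes them to a $J$-expanding entire matrix function. De Branges' theorem places this matrix in a canonical system. The system is then transformed into a reflectionless one, whose explicit description is a separate substantial theorem (see also [Y3]).

### What is new

We compare $M(\ell)$ with an easier problem, in which the function need not be entire:
$$X_\ell=\{H\text{ holomorphic in }\Omega:\ \psi_\ell H\in N^+,\ \|H\|_1<\infty\},$$
$$\rho(\ell)=\inf\{\|H\|_1:\ H\in X_\ell,\ H(0)=1\}.$$

**Theorem B.** *With or without DCT, for every $\ell\ge0$ we have $0<\rho(\ell)\le1$ and*
$$M(\ell)=2\log\frac{1+\rho(\ell)}{1-\rho(\ell)},\tag{1}$$
$$\rho(2\ell)=e^{-2\ell}\min_{\nu^2=\mu}\frac{B'(0)}{k^{\nu\xi_\ell}(0)}.\tag{2}$$
*There is $\mathbf x$ such that $s=\psi_\ell I_{\mathbf x}$ is single-valued and $s(0)=\rho(\ell)$. If $\rho(\ell)<1$, then an extremal function for $M(\ell)$ is*
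$$F_*=R_{\mathbf x}\,\frac{s^{-1}-s}{s(0)^{-1}-s(0)}.\tag{3}$$

Theorem A follows in a few lines. Theorem B also covers $\ell>0$ without DCT, which Theorem A does not.

The main contribution is the proof. The function $s$ is the dual extremal function of the easier problem, and it takes values in the disc. Hence $2\log\frac{1+s}{1-s}$ takes values in a strip and has a bounded jump across $E$. This jump solves the dual of the original problem.

The proof uses no canonical systems, matrix functions, Abel map or product formula for reproducing kernels, and no result of [Y2]. Apart from classical function theory, it uses the uniqueness of the Martin function and the factorization facts (F1) and (F2) below. These are also part of the background of [Y2].

**Credit.** Lemma 2 is a form of Widom's duality [W, Ha], and we prove it with Poincaré series as in [P2]. For $\ell=0$, the easier problem, its relation to DCT, the form of its minimizer and the expression $R(I^{-1}-I)$ appear in [Y1]. Minimization over square roots of a character also occurs in [EY]. Passing between a strip and a half-plane or disc is a classical device in the $L$-moment problem [AK] and for the analytic capacity of real sets [P1]; see also [CS].

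## 2. Standard facts

The domain $\Omega$ is regular, including at $\infty$, since the maxima $G(c_j,0)$ over the gaps tend to $0$. We quote two facts about such Widom domains.

**(F1)** ([P2]; see also [KY, §3].) $B'$ is a Blaschke product times an outer function.

**(F2)** ([SY, Theorem D], after the change of variable $-1/z$.) Let $f$ be holomorphic in $\Omega$, with $f(\bar w)=\overline{f(w)}$ and $\operatorname{Im}f(w)<0$ for $\operatorname{Im}w>0$. Then $f$ is a Blaschke product times an outer function.

We also use the usual description of type by the singular factor. It is taken as known in [Y2, §2]; the Appendix proves it for completeness.

**(F3)** An entire function $F$ belongs to $\mathcal B_E(\ell)$ if and only if $\psi_\ell F\in N^+$. If such an $F$ has no zeros in $\Omega$, then $\lim_{x\to+\infty}\log|F(x)|/\mathcal M(x)$ exists.

### Harmonic measure

Since $E$ is a locally finite union of intervals, $z(\zeta)$ continues analytically across an open set $O\subset\mathbb T$ of full measure that covers $\partial\Omega$. We identify $\partial\Omega$ with $\mathbb E\subset O$. The Blaschke factors of $B$ are unimodular multiples of the maps $\gamma\in\Gamma$, so
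$$\zeta B'/B=|B'|=\sum_\gamma|\gamma'|\quad\text{on }O.\tag{4}$$

Let $\omega_y$ be harmonic measure at $y$. For $y\ge0$, the Green function has the classical representation
$$G(w,y)=\mathrm{const}+\int\log|1-w/x|\,d\omega_y(x)-\log|w-y|.\tag{5}$$
Put $W(w)=-2w\,\partial_wG(w,0)$. On the disc, $W=zB'/(z'B)$. Since $\omega_0$ is the image of $m$ under $z$, (5) and (4) give
$$W(w)=\int_{\mathbb T}\frac z{z-w}\,dm,\qquad\int_{\mathbb T}\phi\,dm=J(\phi W)=\int\phi\,|W|\,d\sigma\tag{6}$$
for invariant $\phi\in L^1(m)$.

By the first formula, (F2) applies to $W$. So $W\in X_\ell$ for every $\ell$. Also, $B'/W$ has neither zeros nor poles, so (F1) shows that
$$B'/W=Bz'/z\quad\text{is outer.}\tag{7}$$

### The functions $R_{\mathbf x}$

**Lemma 1.**

(a) *$R_{\mathbf x}/I_{\mathbf x}$ is outer, $R_{\mathbf x}=\mp i|R_{\mathbf x}|$ on $E\pm i0$, and $\|R_{\mathbf x}\|_1\le1$.*

(b) *Let $R(w)=\int_E\frac{d\tau(x)}{w-x}$ with $\tau\ge0$ and $R(0)=1$. If $R(x+i0)$ is purely imaginary a.e. on $E$, then $R=R_{\mathbf x}$ for some $\mathbf x$.*

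*Proof.* Direct integration gives
$$R_{\mathbf x}(w)=\exp\int_{-\infty}^{-1}\Big(\frac1t-\frac1{t-w}\Big)\eta(t)\,dt,\qquad\eta=\begin{cases}1/2&\text{on }E,\\0&\text{on }(a_j,x_j),\\1&\text{on }(x_j,b_j).\end{cases}$$
Thus $\arg R_{\mathbf x}(t+i0)=-\pi\eta(t)$. The function $R_{\mathbf x}$ is holomorphic in $\Omega$, positive on $(-1,\infty)$, and has negative imaginary part in the upper half-plane. By (F2), $R_{\mathbf x}/I_{\mathbf x}$ is outer.

The Stieltjes representation reads $R_{\mathbf x}(w)=c+\int_E\frac{d\tau(x)}{w-x}$, with $c\ge0$ and $d\tau\ge\pi^{-1}|R_{\mathbf x}|\,dx$ on $E$. Setting $w=0$ gives $\|R_{\mathbf x}\|_1\le1$.

In (b), $R$ has negative imaginary part in the upper half-plane, is positive on $(-1,\infty)$, and decreases strictly in each gap. So its boundary argument is that of some $R_{\mathbf x}$. The bounded harmonic function $\arg R$ is determined by its boundary values, and $R(0)=1$. Hence $R=R_{\mathbf x}$. ∎

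## 3. Duality

Let $S^p(\alpha)$ be the space of $f\in N^+$ with character $\alpha$ and $\|f\|_p<\infty$. Put
$$\lambda_p(\alpha)=\inf\{\|f\|_p:\ f\in S^p(\alpha),\ f(0)=1\}.$$

**Lemma 2.** *Let $p\in\{1,2\}$ and $1/p+1/q=1$. The infimum $\lambda=\lambda_p(\alpha)$ is finite, positive and attained. There is $u\in S^q(\alpha^{-1})$ with $\|u\|_q=1$, $u(0)=\lambda$ and*
$$J(uf)=\lambda f(0)\qquad\text{for all }f\in S^p(\alpha).\tag{8}$$

*Proof.* Let $V$ be the outer factor of $W$. Its powers have characters, because $|V|$ is invariant. By (6), the map $f\mapsto fV^{-1/p}$ is an isometry of $S^p(\alpha)$ onto the space of all functions in $H^p(\mathbb D)$ with a certain character.

*Test functions.* Put $\kappa=B/(\zeta B')$. On $\mathbb T$, (4) gives $\kappa\circ\gamma=|\gamma'|/|B'|$ and $\sum_\gamma\kappa\circ\gamma=1$. The function $W\kappa=z/(\zeta z')$ lies in $N^+$ by (7). It equals $1$ at $0$ and vanishes on the rest of the orbit of $0$.

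Let $\beta$ be $\alpha$ times the character of $V^{1/q}$. For $n\ge0$ set
$$f_n=V^{-1/q}\sum_\gamma\overline{\beta(\gamma)}\,(\zeta^nW\kappa)\circ\gamma .$$
The partial sums for $f_nV^{-1/p}$ lie in $N^+$, have modulus at most $1$ on $\mathbb T$, and converge a.e. there. So they converge in $H^p$. Hence $f_n\in S^p(\alpha)$ and $f_n(0)=V(0)^{-1/q}\delta_{n0}$.

In particular $\lambda<\infty$. By the isometry, $\lambda>0$, and a normal families argument in $H^p$ shows that it is attained.

*The dual function.* The functional $f\mapsto\lambda f(0)$ has norm one on $S^p(\alpha)\subset L^p(\mathbb E,\sigma)$. By the Hahn–Banach theorem, (8) holds for some measurable $u$ on $\mathbb E$ with $\|u\|_q=1$. Extend $u$ to $\mathbb T$ with character $\alpha^{-1}$. Then $v=uV^{-1/q}$ lies in $L^q(m)$ and has character $\beta^{-1}$. By (6) and (4),
$$\lambda V(0)^{-1/q}\delta_{n0}=J(uf_n)=\sum_\gamma\int_{\mathbb T}(v\zeta^n\kappa)\circ\gamma\,dm=\int_{\mathbb T}v\zeta^n\kappa\sum_\gamma|\gamma'|\,dm=\int_{\mathbb T}v\zeta^n\,dm .$$
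Thus $v\in H^q$ and $v(0)=\lambda V(0)^{-1/q}$. That is, $u\in S^q(\alpha^{-1})$ and $u(0)=\lambda$. ∎

## 4. The easier problem

Fix $\ell$ and write $\rho=\rho(\ell)$. Since $X_\ell=\psi_\ell^{-1}S^1(\xi_\ell)$, we have $\rho=e^{-\ell}\lambda_1(\xi_\ell)$. Take $u$ from Lemma 2 with $p=1$ and $\alpha=\xi_\ell$, and put $s=\psi_\ell u$. Then $s$ is single-valued, and
$$|s|\le1,\qquad s(0)=\rho,\qquad J(sf)=s(0)f(0)\quad\text{for all }f\in X_\ell.\tag{9}$$
In particular $0<\rho\le1$.

**Lemma 3.** *We have $s=\psi_\ell I_{\mathbf x}$ for some $\mathbf x$. The function $H_*=\rho R_{\mathbf x}/s$ is a minimizer for $\rho(\ell)$, and $\psi_\ell H_*$ is outer.*

*Proof.* Let $H$ be any minimizer and put $R=sH/\rho$. Then
$$1=J(R)\le\|R\|_1\le\|H\|_1/\rho=1.$$
Equality forces $|s|=1$ and $R=\mp i|R|$ a.e. on $E\pm i0$. In particular, $u$ is inner.

We next show that $R$ equals its Cauchy integral. For $w\in\Omega\setminus\{0\}$ write $C_w(f)=J\big(\frac z{z-w}f\big)$. If $f\in X_\ell$ and $f(w)=0$, then $\frac z{z-w}f$ lies in $X_\ell$ and vanishes at $0$. So $C_w(sf)=0$ by (9). Taking $f=W(w)H-H(w)W$, we get
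$$W(w)\,C_w(sH)=H(w)\,C_w(sW).$$
The function $\frac z{z-w}(s-s(w))$ is bounded, holomorphic and zero at $0$. So (6) gives
$$C_w(sW)=\int_{\mathbb T}\frac{zs}{z-w}\,dm=s(w)W(w).$$
Since $W\not\equiv0$, it follows that
$$R(w)=C_w(R)=\int\frac{|x|\,|R|}{w-x}\,d\sigma .$$
By Lemma 1(b), $R=R_{\mathbf y}$ for some $\mathbf y$.

Now $u\cdot\psi_\ell H=\rho R_{\mathbf y}$ with $\psi_\ell H\in N^+$. By Lemma 1(a), $u$ divides $I_{\mathbf y}$. Since $|u|$ is invariant and $u(0)>0$, it is a product of some of the $B_{y_j}$. Put $x_j=y_j$ for those indices and $x_j=b_j$ for the others. Then $u=I_{\mathbf x}$.

Finally, $H_*$ is single-valued and $H_*(0)=1$. By Lemma 1(a), $\psi_\ell H_*=\rho R_{\mathbf x}/I_{\mathbf x}$ is outer and $\|H_*\|_1\le\rho$. ∎

We record two consequences of $s=\psi_\ell I_{\mathbf x}$.

- $s(\bar w)=\overline{s(w)}$, because $|s|$ is symmetric and $s(0)>0$.
- $|s|\to1$ at every point of $E$, because $\mathcal M$ vanishes on $E$ and the zeros of the Blaschke product $I_{\mathbf x}$ do not accumulate on $O$. By reflection, $s$ continues analytically across the interior of $E$ from either side.

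## 5. From the disc to the strip: proof of (1) and (3)

For $0<r<1$ put
$$h_r=2\log\frac{1+rs}{1-rs}.$$
The quotient $h_r/s$ is bounded and holomorphic in $\Omega$. For $x\in E$, the values $h_r(x\pm i0)$ are complex conjugates, and
$$\operatorname{Im}h_r(x+i0)=2\arctan\frac{2r\operatorname{Im}s(x+i0)}{1-r^2}\in(-\pi,\pi).\tag{10}$$

Let $F\in\mathcal B_E(\ell)$, with $F(0)=1$ and $\int_E|F|\,dx/|x|<\infty$. By (F3), $F\in X_\ell$. Apply (9) to $f=Fh_r/s$. Since $F$ takes the same values on both sides of $E$,
$$2\log\frac{1+r\rho}{1-r\rho}=J(Fh_r)=\frac1\pi\int_EF(x)\operatorname{Im}h_r(x+i0)\,\frac{dx}x .\tag{11}$$

**Lower bound.** By (10), the right side of (11) has modulus at most $\int_E|F|\,dx/|x|$. Letting $r\to1$ gives
$$M(\ell)\ge2\log\frac{1+\rho}{1-\rho}.$$
If $\rho=1$, this says $M(\ell)=\infty$, and (1) is proved.

**Equality.** Let $\rho<1$. The function (3) is
$$F_*=H_*\,\frac{1-s^2}{1-\rho^2}.$$
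So $F_*\in X_\ell$, $F_*(0)=1$, and $F_*$ has no zeros in $\Omega$. By Lemma 1(a), at interior points of $E$
$$F_*(x+i0)=F_*(x-i0)=-\frac{2\,|R_{\mathbf x}(x)|\operatorname{Im}s(x+i0)}{\rho^{-1}-\rho}.\tag{12}$$
Thus $F_*$ is analytic across the interior of $E$. At an endpoint $e$ it is $O(|z-e|^{-1/2})$, so the singularity there is removable. Hence $F_*$ is entire. By (F3), $F_*\in\mathcal B_E(\ell)$, and the limit defining its type exists.

By (12), $F_*(x)/x$ has the sign of $\operatorname{Im}s(x+i0)$. By (10), $\pi^{-1}\operatorname{Im}h_r(x+i0)$ tends boundedly to that sign as $r\to1$. Passing to the limit in (11) with $F=F_*$ gives
$$\int_E|F_*(x)|\frac{dx}{|x|}=2\log\frac{1+\rho}{1-\rho}.$$
This proves (1) and the extremality of (3). ∎

For example, if there are no gaps, then $s=e^{-\ell\sqrt{1+z}}$ and $M(\ell)=2\log\coth(\ell/2)$.

## 6. Proof of (2) and of Theorem A

**Proof of (2).** By (7), $T=(Bz'/z)^{1/2}$ is outer, and $T(0)^2=B'(0)$. Since $(T|[\gamma])^2=\mu(\gamma)T^2$, we have $T|[\gamma]=\nu_0(\gamma)T$ for a character $\nu_0$ with $\nu_0^2=\mu$. Also $|T|^2dm=d\sigma$ on $\mathbb E$. So $f\mapsto Tf$ is an isometry of $S^2(\alpha)$ onto $A_1^2(\nu_0\alpha)$, and therefore
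$$k^{\nu_0\alpha}(0)=\frac{B'(0)}{\lambda_2(\alpha)^2}.\tag{13}$$

The square roots of $\mu$ are the characters $\nu_0\epsilon$ with $\epsilon^2=1$. Squaring maps each $S^2(\epsilon\xi_\ell)$ into $S^1(\xi_{2\ell})$. Conversely, by Lemma 3, $\lambda_1(\xi_{2\ell})$ has an outer minimizer, and its square root lies in some $S^2(\epsilon\xi_\ell)$. Hence
$$e^{2\ell}\rho(2\ell)=\lambda_1(\xi_{2\ell})=\min_{\epsilon^2=1}\lambda_2(\epsilon\xi_\ell)^2 .$$
Together with (13), this is (2). Theorem B is proved. ∎

**Proof of Theorem A(i).** Let $f\in S^2(\alpha)$ and $g\in S^2(\alpha^{-1})$, with $f(0)=g(0)=1$. DCT gives $1=J(fg)\le\|f\|_2\|g\|_2$. So $\lambda_2(\alpha)\lambda_2(\alpha^{-1})\ge1$. The function $u/u(0)$ from Lemma 2, with $p=2$, gives the reverse inequality.

By (13), for every $\nu$ with $\nu^2=\mu$ we therefore have
$$k^\nu(0)=B'(0),\qquad k^{\nu\xi_\ell}(0)\,k^{\nu\xi_\ell^{-1}}(0)=B'(0)^2 .$$
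So (2) becomes
$$\rho(2\ell)=\min_{\nu^2=\mu}e^{-2\ell}\,\frac{k^{\nu\xi_\ell^{-1}}(0)}{k^\nu(0)}.$$
Each quantity under the minimum is at most $1$, because $\psi_\ell A_1^2(\nu\xi_\ell^{-1})\subset A_1^2(\nu)$ isometrically. Substituting in (1) gives the formula. ∎

**Proof of Theorem A(ii).** If DCT holds, then $1=J(H)\le\|H\|_1$ for every $H\in X_0$ with $H(0)=1$. So $\rho(0)=1$. Conversely, if $\rho(0)=1$, then $s\equiv1$ by the maximum principle, and (9) is exactly DCT.

By (1), DCT thus fails if and only if $M(0)<\infty$. The remaining assertions are Theorem B for $\ell=0$, where $s=I_{\mathbf x}$. ∎

## Appendix. Proof of (F3)

Compare [VY], where this question is studied for more general sets.

Let $F\not\equiv0$ be entire and of bounded characteristic in $\Omega$, with zeros $z_k$ in $\Omega$. Since $F$ is analytic across $O$, its singular measure has no mass on $O$. The positive and negative parts of that measure therefore give nonnegative harmonic functions in $\Omega$ that vanish on $E$. As $E$ lies in a half-line, every such function is a multiple of $\mathcal M$ ([Be]; see [VY, §1]). Hence, for some real $t$,
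$$\log|F|=t\mathcal M+U-P,\qquad U(w)=\int\log|F|\,d\omega_w,\qquad P=\sum_kG(\cdot,z_k).$$
Here $\psi_\ell F\in N^+$ if and only if $t\le\ell$. So (F3) follows once we show that
$$\lim_{x\to+\infty}\frac{U(x)}{\mathcal M(x)}=0,\qquad\liminf_{x\to+\infty}\frac{P(x)}{\mathcal M(x)}=0.\tag{14}$$

By (5), $G(w,y)\le G(|w|,y)$ for $y>0$, so $\mathcal M(w)\le\mathcal M(|w|)$. By the maximum principle, $\mathcal M(r)$ increases to infinity with $r$.

Let $\theta_r$ be the harmonic measure of $\Omega\cap\{|w|<r\}$ at $0$. On the circle $|w|=r$, its density with respect to normalized arc length is
$$1-\int_{E\cap(-r,0)}\frac{r^2-x^2}{|w-x|^2}\,d\theta_r(x).$$
This decreases in $|\arg w|$, so the right half $A_r$ of the circle carries at least half of the mass on the circle. Thus $1=\mathcal M(0)\le2\mathcal M(r)\,\theta_r(A_r)$. For every nonnegative superharmonic function $v$ in $\Omega$ we obtain
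$$\min_{A_r}v\le\frac{v(0)}{\theta_r(A_r)}\le2v(0)\mathcal M(r).$$

By scaling, the harmonic measure of $[r,2r]$ in $\mathbb C\setminus\big((-\infty,0]\cup[r,2r]\big)$ is bounded below on $A_r$ by a positive absolute constant. Consequently
$$\min_{[r,2r]}v/\mathcal M\le Cv(0)$$
with an absolute constant $C$. If $v$ is harmonic, Harnack's inequality gives the pointwise bound $v(r)/\mathcal M(r)\le Cv(0)$.

Apply the first bound to $v=\sum_{k>n}G(\cdot,z_k)$, and the second to $v(w)=\int\big(\big|\log|F|\big|-n\big)^+d\omega_w$. In both cases $v(0)\to0$ as $n\to\infty$. For fixed $n$, the omitted parts of $P$ and $U$ stay bounded as $x\to+\infty$. This proves (14). ∎
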